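\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\D{\nabla}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\e{\mathrm{e}}
\def\w{W_0^{1,2}(\Omega)}
\def\wloc{W^{1,2}_{\rm loc}(\Omega)}
\def\linf{L^{\infty}(\Omega)}
\def\luno{L^{1}(\Omega)}
\def\ug{u_\gamma}
\def\vg{v_\gamma}
\def\mg{\mu_\gamma}
\def\K{\mathcal{K}}
\def\PP{\mathcal{P}}

\begin{document}

\title[Singular elliptic equations with large exponent]{Singular elliptic equations with large exponent and arbitrary nonnegative data}
\author{Claude}
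\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ug$ solve the homogeneous Dirichlet problem for an equation whose model is $-\Delta u=f/u^\gamma$ in a bounded domain of $\R^N$. For every nonnegative integrable $f$ we identify the limits, as $\gamma\to\infty$, of $\ug$ and of $\ug^{\gamma+1}/(\gamma+1)$. We deduce a necessary and sufficient condition on $f$ for the existence of a positive solution of
$$
-\Delta v+\frac{|\D v|^2}{v}=f
$$
vanishing on the boundary. The datum need not be locally bounded away from zero: it suffices that $\log^+\log^+(1/f)$ belongs to $L^m_{\rm loc}$ for some $m>N-1$, and this is false for $m=N-1$. We also settle two conjectures of Durastanti.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$, let $f\geq 0$ and $\gamma>1$. The singular problem
\begin{equation}\label{intro1}
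\begin{cases}
-\Delta u=\dfrac{f}{u^\gamma} & \mbox{in $\Omega$,}\\
u=0 & \mbox{on $\partial\Omega$,}
\end{cases}
\end{equation}
was studied for smooth data in \cite{CRT,LM}, and for $f\in\luno$ by Boccardo and Orsina \cite{BO}; see \cite{OP} for a survey. If $\ug$ is its solution, then $\vg=\ug^{\gamma+1}/(\gamma+1)$ solves
\begin{equation}\label{intro2}
\begin{cases}
-\Delta v+\kappa\,\dfrac{|\D v|^2}{v}=f & \mbox{in $\Omega$,}\\
v=0 & \mbox{on $\partial\Omega$,}
\end{cases}
\end{equation}
with $\kappa=\gamma/(\gamma+1)$.

The value $\kappa=1$, which corresponds to $\gamma=\infty$, is critical. For $\kappa<1$ every nontrivial $f\geq0$ gives a positive solution of \eqref{intro2}. For $\kappa=1$, positive solutions were found in \cite{AMA,ABMA,ACLMOP} when $f$ is bounded away from zero on the compact subsets of $\Omega$, and in \cite{CMR} when this is required only near $\partial\Omega$.

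The limit $\gamma\to\infty$ was considered, for bounded $f$, by Durastanti \cite{D}, whose paper is the closest to the present one. Suppose that $f$ is locally bounded away from zero in an open set $\omega\subset\subset\Omega$ and vanishes elsewhere. He shows that a subsequence of $\ug$ converges weakly to a function which equals $1$ in $\omega$ and whose Laplacian is a measure on $\partial\omega$. When $f$ is locally bounded away from zero in all of $\Omega$, he shows that a subsequence of $\vg$ converges to a positive solution of \eqref{intro2} with $\kappa=1$. On the basis of a one-dimensional example he argues that this positivity assumption is necessary \cite[Remark 2.8]{D}, and he conjectures the form of both limits for compactly supported data \cite[Conjectures 7.1 and 7.2]{D}.

Here we treat every nonnegative $f\in\luno$, every bounded domain, and operators with measurable, possibly nonsymmetric, coefficients. We prove the following.
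\begin{itemize}
\item The whole family $\ug$ converges, strongly in $\wloc$, to the capacitary potential of $\{f>0\}$. The right-hand sides stay bounded in $\luno$ exactly when this set has finite capacity.
\item The family $\vg$ decreases to the largest subsolution of the critical problem.
\item The critical problem has a positive solution if and only if the linear inequality $\Delta p\le fh$ holds for some bounded $p>0$ with $\sqrt p\in\w$ and some $h$ in $L\log L(f\,dx)$.
\item The admissible degeneracy of $f$ is measured by $\log\log(1/f)$, with critical summability exponent $N-1$.
\item For Lipschitz sets, the first conjecture of \cite{D} is true, and the second is true if and only if $\omega$ has no holes. Without regularity the first is false as well.
\end{itemize}
So the positivity assumption cannot simply be dropped, as the example of \cite{D} indicates, but it is far from necessary.

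Several of our tools have a history. We regard \eqref{intro1} as a penalized obstacle problem, in the spirit of \cite{KS}. The function $z=-\log\vg$, already used in \cite{D}, satisfies $\Delta z\ge f\e^z$. Our existence criterion is a nonlinear relative of the duality between subharmonic functions and Jensen measures (see \cite{CR}). The $\log\log$ estimate combines an energy estimate of Keller--Osserman type with the iteration by which Domar \cite{Do1,Do2} bounds families of subharmonic functions having a common majorant. Integral conditions like \eqref{dini} below, and examples concentrated on thin tubes, come from that theory; in our case, however, no pointwise majorant is given. For power nonlinearities with an absorption coefficient which degenerates in a prescribed way, sharp Dini conditions appear in \cite{MS}. Finally, the equation $\Delta z=f\e^z$ in the disc, with $f$ the squared modulus of a holomorphic function, is studied in \cite{KR,I}, and our limit corresponds to the canonical solution of \cite{I}.

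The results are stated in Section \ref{s2}. Section \ref{s3} contains the preliminary estimates and a comparison principle. The two limits are computed in Section \ref{s4}, the existence criterion is proved in Section \ref{s5}, and the $\log\log$ theorem in Section \ref{s6}. Section \ref{s7} deals with the conjectures, and Section \ref{s8} lists some remaining questions.

\subsection*{Notations}
We write $T_k(s)=\max(-k,\min(s,k))$ and $\log^+s=\log\max(s,1)$. The Lebesgue measure of $A$ is $|A|$, its characteristic function is $\chi_A$, and $B_r(x)$ is an open ball, with $B_r=B_r(0)$. Inequalities between functions hold almost everywhere. Almost everywhere convergence as $\gamma\to\infty$ is understood along sequences. The letters $C$ and $c$ stand for positive constants independent of $\gamma$.

\section{Assumptions and main results}\label{s2}

Throughout, $\Omega\subset\R^N$, $N\geq2$, is bounded, open and connected. The measurable matrix $M(x)$ satisfies
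$$
M(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |M(x)\xi|\le\beta|\xi|\qquad(\xi\in\R^N),
$$
with $0<\alpha\le\beta$, and $M^*$ is its transpose. We put
$$
Lw=-{\rm div}(M\D w),\qquad a(w,\vp)=\io M\D w\cdot\D\vp .
$$
The datum $f\in\luno$ is nonnegative and not identically zero, and $E=\{f>0\}$. For $\gamma>1$ we consider
\begin{equation}\label{pbu}
Lu=\frac f{u^\gamma}\ \mbox{ in $\Omega$},\qquad u=0\ \mbox{ on $\partial\Omega$}.
\end{equation}

\begin{defin}
A solution of \eqref{pbu} is a function $u\in\wloc$, bounded below by a positive constant on each compact subset of $\Omega$, such that $u^{\frac{\gamma+1}2}\in\w$ and $a(u,\vp)=\io fu^{-\gamma}\vp$ for all $\vp\in C^1_c(\Omega)$.
\end{defin}

A solution in this sense exists by \cite{BO}, and it is unique (see Proposition \ref{comp}). We call it $\ug$ and set
$$
\mg=\frac f{\ug^\gamma},\qquad \vg=\frac{\ug^{\gamma+1}}{\gamma+1}.
$$

A \emph{supersolution} is a function $W\in\wloc$ with $LW\ge0$ in the sense of distributions. For a measurable set $A\subset\Omega$ let
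$$
\K(A)=\{\vp\in\w:\ \vp\ge\chi_A\mbox{ a.e.}\}.
$$
We say that $A$ has \emph{finite capacity} if $\K(A)\ne\emptyset$.

\begin{theorem}\label{main1}
Among the supersolutions $W\ge\chi_E$ there is a smallest one, $U$. As $\gamma\to\infty$, the following hold.
\begin{itemize}
\item[i)] $\ug\to U$ strongly in $\wloc$, and
$$
\io|\D(\ug-U)^+|^2\le\frac{\|f\|_{\luno}}{\alpha\gamma}.
$$
Moreover $\io\mg\vp\to\io\vp\,d\mu$ for all $\vp\in C_c(\Omega)$, where $\mu=LU$.
\item[ii)] If $E$ has finite capacity, then $\ug\to U$ strongly in $\w$, the function $U$ solves
\begin{equation}\label{vi}
U\in\K(E),\qquad a(U,\vp-U)\ge0\quad\forall\vp\in\K(E),
\end{equation}
and $\io\mg\to\mu(\Omega)=a(U,U)$.
\item[iii)] If $E$ does not have finite capacity, then $\io\mg\to+\infty$.
\end{itemize}
\end{theorem}

Note that $\chi_E\le U\le1$, and that $U$ depends on $f$ only through $E$. The measure $\mu$ vanishes on any open set where $f=0$ a.e., and on any open set where $f>0$ a.e. Hence Theorem \ref{main1} contains \cite[Theorem 2.2]{D}.

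To describe the limit of $\vg$, let
$$
X=\{w\ge0:\ \sqrt w\in\w\},\qquad Q(w)=4M\D\sqrt w\cdot\D\sqrt w .
$$
For $w\in X$, the integrable function $Q(w)$ equals $M\D w\cdot\D w/w$ on $\{w>0\}$ and vanishes on $\{w=0\}$. The critical problem is
\begin{equation}\label{pbv}
Lw+Q(w)=f\ \mbox{ in $\Omega$},\qquad w=0\ \mbox{ on $\partial\Omega$}.
\end{equation}

\begin{defin}\label{defv}
Let $\kappa>0$ and $g\in\luno$. A function $w\in X$ is a solution of $Lw+\kappa Q(w)=g$ if
\begin{equation}\label{weak}
a(w,\psi)+\kappa\io Q(w)\psi=\io g\psi
\end{equation}
for all $\psi\in\w\cap\linf$ such that $|\D w||\D\psi|\in\luno$. It is a subsolution if $\le$ holds for all such $\psi\ge0$. It is positive if $w>0$ a.e.\ in $\Omega$.
\end{defin}

\begin{remark}\label{energy}
Assume that
\begin{equation}\label{dual}
f\in L^m(\Omega)\quad\mbox{with $m\ge\tfrac{2N}{N+2}$ and $m>1$}.
\end{equation}
The choice $\psi=T_k(w)$ shows that every subsolution with datum $f$ lies in $\w$, with norm at most $C\|f\|_{L^m(\Omega)}$. Conversely, if $0\le w\in\w$ and $|\D w|^2/w$ is integrable on $\{w>0\}$, then $\sqrt{w+\delta}-\sqrt\delta$ is bounded in $\w$ as $\delta\to0$, so $w\in X$. Under \eqref{dual} our positive solutions are therefore exactly the usual weak solutions, as in \cite[Definition 2.4]{D}.
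\end{remark}

\begin{theorem}\label{main2}
As $\gamma\to\infty$, $\vg$ decreases to a function $v\in X$, and $T_k(\vg)\to T_k(v)$ strongly in $\w$ for every $k>0$. Under \eqref{dual}, $\vg\to v$ strongly in $\w$. The limit solves
\begin{equation}\label{limv}
Lv+Q(v)=f\chi_{\{v>0\}},
\end{equation}
vanishes on $\{U<1\}$, and is the largest subsolution of \eqref{pbv}.

In particular, \eqref{pbv} has a positive solution if and only if $v>0$ a.e., and in this case $v$ is the largest one.
\end{theorem}

From now on $v$ denotes this limit. It gives the next terms in the expansion of $\ug$, namely
$$
\ug=1+\frac{\log\gamma+\log v}{\gamma}+o\Big(\frac1\gamma\Big)\qquad\mbox{a.e.\ in }\{v>0\}.
$$
If $E$ has finite capacity, then $U\in\w$ cannot be identically $1$. So in that case \eqref{pbv} has no positive solution, whether obtained by approximation or not.

The next theorem determines the set $\{v>0\}$. Let $\PP(f)$ be the set of all $p\in X\cap\linf$ for which there is a measurable function $h\ge0$ such that
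\begin{equation}\label{crit}
\io f\,h\log^+h<+\infty,\qquad {\rm div}(M^*\D p)\le fh\quad\mbox{in }\mathcal D'(\Omega).
\end{equation}
The first condition implies $fh\in\luno$.

\begin{theorem}\label{main3}
If $p\in\PP(f)$, then $v>0$ a.e.\ in $\{p>0\}$. There is $p\in\PP(f)$ such that $\{p>0\}=\{v>0\}$ up to a null set.

Consequently, \eqref{pbv} has a positive solution if and only if $\PP(f)$ contains a function which is positive a.e.\ in $\Omega$.
\end{theorem}

\begin{remark}
Let $f$ be bounded and write $\nu=fh$. Since $\nu\log^+(1/\nu)\le1$, the first condition in \eqref{crit} is equivalent to
$$
\io\nu\log^+\nu<+\infty\qquad\mbox{and}\qquad\io\nu\log^+\frac1f<+\infty ,
$$
with $0\cdot\infty=0$. Thus solvability means that $\log^+(1/f)$ is integrable against one weight $\nu$ in a class which does not depend on $f$. For instance, solvability is unaffected when $f$ is replaced by $f^\theta$, $\theta>0$.
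\end{remark}

We now give a condition which involves only the size of $f$. Set
$$
\Lambda_f=\log^+\log^+\frac1f,
$$
with $\Lambda_f=+\infty$ where $f=0$. Let $\Phi:[0,+\infty)\to[1,+\infty)$ be nondecreasing and doubling, that is $\Phi(2s)\le C\Phi(s)$, and put $\Phi(+\infty)=+\infty$.

\begin{theorem}\label{main4}
Consider the condition
\begin{equation}\label{dini}
\int_1^{+\infty}\Phi(s)^{-\frac1{N-1}}\,ds<+\infty .
\end{equation}
\begin{itemize}
\item[i)] Assume \eqref{dini}. If $D\subset\subset\Omega$ is open and $\Phi(\Lambda_f)$ is integrable in a neighborhood of $\partial D$, then $v\ge c_D>0$ in $D$. If such sets $D$ cover $\Omega$ up to a null set, and in particular if $\Phi(\Lambda_f)\in L^1_{\rm loc}(\Omega)$, then \eqref{pbv} has a positive solution.
\item[ii)] Assume that \eqref{dini} fails, and let $M=I$. For every $\Omega$ there is $f$ with $0<f\le1$ a.e.\ and $\Phi(\Lambda_f)\in\luno$ such that $v\equiv0$. For this datum \eqref{pbv} has no solution.
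\end{itemize}
\end{theorem}

For $\Phi(s)=(1+s)^m$, condition \eqref{dini} reads $m>N-1$. Part i) applies, for example, to every continuous $f$ which is positive a.e. It also applies if $f$ equals $1$ on arbitrarily thin neighborhoods of the boundaries of an exhaustion of $\Omega$, and $0$ elsewhere. Part ii) shows that the necessary condition $U\equiv1$ is not sufficient.

Finally we come to the conjectures of \cite{D}. Given an open set $\omega\subset\subset\Omega$, a \emph{hole} of $\omega$ is a component of $\Omega\setminus\overline\omega$ which is compactly contained in $\Omega$. Let $\widehat\omega$ be the union of $\omega$ and the closures of its holes.

\begin{cor}\label{conj}
Let $M=I$, and let $\Omega$ and $\omega\subset\subset\Omega$ have Lipschitz boundary. Let $f\in\linf$ be locally bounded away from zero in $\omega$, and zero outside $\omega$.
\begin{itemize}
\item[i)] $U$ is the classical solution of $\Delta U=0$ in $\Omega\setminus\overline\omega$, $U=1$ on $\partial\omega$, $U=0$ on $\partial\Omega$.
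\item[ii)] $v=0$ in $\Omega\setminus\widehat\omega$, and $v\in W^{1,2}_0(\widehat\omega)$ is a bounded positive solution of $-\Delta v+|\D v|^2/v=f$ in $\widehat\omega$.
\end{itemize}
\end{cor}

Statement i) is \cite[Conjecture 7.1]{D}; it fails for general open sets $\omega$ by Remark \ref{irreg}. Statement ii) with $\omega$ in place of $\widehat\omega$ is \cite[Conjecture 7.2]{D}. That conjecture is therefore false when $\omega$ has a hole, for instance for a spherical shell inside a ball.

\section{Estimates and comparison results}\label{s3}

We shall use the following classical facts; see \cite[Chapter II]{KS} and \cite[Theorems 8.16, 8.17, 8.22]{GT}.
\begin{itemize}
\item The minimum of two supersolutions is a supersolution.
\item The solution $\tau\in\w$ of $-{\rm div}(M^*\D\tau)=1$ is nonnegative and bounded.
\item If $w\in W^{1,2}(B_r(x))$ and $Lw\le0$, then
\begin{equation}\label{dg}
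\sup_{B_{r/2}(x)}w\le C\Big(r^{-N}\int_{B_r(x)}(w^+)^2\Big)^{1/2},\qquad C=C(N,\alpha,\beta).
\end{equation}
\item If $w\in\wloc$ and $Lw\in L^\infty_{\rm loc}(\Omega)$, then $w$ is continuous.
\end{itemize}

Since $\ug$ may have infinite energy, we first enlarge the class of test functions. Call $\vp$ \emph{admissible} if $0\le\vp\in W^{1,2}(\Omega)$ and $\{\vp>0\}$ has finite capacity. Such a function belongs to $\w$, because $0\le T_k(\vp)\le k\eta$ for $\eta\in\K(\{\vp>0\})$.

\begin{lemma}\label{test}
Let $W\ge0$ be a supersolution with $\D W\in L^2(\{W>1\})$. If $A$ has finite capacity, then
\begin{equation}\label{cacc}
\int_{A\cap\{W\le1\}}|\D W|^2\le C_A,
\end{equation}
with $C_A$ independent of $W$; in particular $\D W\in L^2(A)$. For admissible $\vp$ we have $a(W,\vp)\ge0$, and $a(W,\vp)=\io g\vp$ if $LW=g\in L^1_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
The test function $\eta^2/(1+W)$, with $\eta\in C^1_c(\Omega)$, gives
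$$
\io\eta^2\frac{|\D W|^2}{(1+W)^2}\le\frac{4\beta^2}{\alpha^2}\io|\D\eta|^2 .
$$
By Fatou's lemma this holds for all $\eta\in\w$, and $\eta\in\K(A)$ yields \eqref{cacc}.

Let $\vp$ be admissible, and let $0\le\phi_j\in C^1_c(\Omega)$ converge to $\vp$ in $\w$ and a.e. The functions $\vp_j=\min(\phi_j,\vp)$ are bounded and compactly supported, so the assertions hold for them. They converge to $\vp$ in $\w$ and vanish outside $\{\vp>0\}$, a set on which $\D W$ is square integrable. Hence $a(W,\vp_j)\to a(W,\vp)$. Finally $\io g\vp_j\to\io g\vp$, by Fatou's lemma and $\vp_j\le\vp$.
\end{proof}

For $\delta>0$, $(\ug-\delta)^+$ is a Lipschitz function of $\ug^{(\gamma+1)/2}$, and so it lies in $\w$. Thus $\{\ug>\delta\}$ has finite capacity, and Lemma \ref{test} gives
\begin{equation}\label{equ}
a(\ug,\vp)=\io\mg\vp\qquad\mbox{for every admissible }\vp .
\end{equation}

\begin{lemma}\label{renorm}
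Let $w\in X$ and $\kappa>0$. Suppose that
\begin{equation}\label{ren}
\io S(w)M\D w\cdot\D\psi+\io\big(wS'(w)+\kappa S(w)\big)Q(w)\psi=\io fS(w)\psi
\end{equation}
for all $0\le S\in C^1_c((0,+\infty))$ and all $\psi\in W^{1,2}(\Omega)\cap\linf$. Then $w$ solves $Lw+\kappa Q(w)=f\chi_{\{w>0\}}$, and $\kappa\io Q(w)=\int_{\{w>0\}}f$.

The hypothesis is satisfied by $w=\vg$, with $\kappa=\gamma/(\gamma+1)$.
\end{lemma}

\begin{proof}
Take $S(s)=\zeta(k^{-1}\log s)$, where $0\le\zeta\in C^1_c(\R)$ and $\zeta(0)=1$. As $k\to\infty$, $S(w)\to\chi_{\{w>0\}}$ boundedly, and $|wS'(w)|\le C/k$. Dominated convergence gives \eqref{weak}, with $g=f\chi_{\{w>0\}}$, whenever $|\D w||\D\psi|$ is integrable. This includes $\psi=1$.

For the last assertion we may assume $\psi\ge0$. Use $\vp=\ug^\gamma S(\vg)\psi$ in \eqref{equ}, and observe that $\D\vg=\ug^\gamma\D\ug$ and $Q(\vg)=(\gamma+1)\ug^{\gamma-1}M\D\ug\cdot\D\ug$.
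\end{proof}

The next result is a variant of known comparison principles for \eqref{pbu}; compare \cite{CS,OP}.

\begin{prop}\label{comp}
Every subsolution $w$ of $Lw+\frac\gamma{\gamma+1}Q(w)=f$ satisfies $w\le\vg$. Consequently the solution of \eqref{pbu} is unique, and $\vg$ is nondecreasing in $f$ and nonincreasing in $\gamma$.
\end{prop}

\begin{proof}
Let $\tilde u=((\gamma+1)w)^{1/(\gamma+1)}$ and $\delta>0$. As above, $(\tilde u-\delta)^+\in\w$ and $A=\{\tilde u>\delta\}$ has finite capacity. By Lemma \ref{test}, the bounded functions
$$
\theta=T_1\big((\tilde u-\delta-\ug)^+\big),\qquad\psi=\max(\tilde u,\delta)^{-\gamma}\theta
$$
are admissible. They vanish outside $A$, while on $A$
$$
|\D w||\D\psi|\le|\D\tilde u||\D\theta|+\gamma\delta^{-1}|\D\tilde u|^2\in L^1(A).
$$
So we may test the inequality for $w$ with $\psi$. The quadratic terms cancel, and we are left with $\int_AM\D\tilde u\cdot\D\theta\le\int_Af\tilde u^{-\gamma}\theta$. Subtracting \eqref{equ} with $\vp=\theta$ gives
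$$
\alpha\io|\D\theta|^2\le\int_Af(\tilde u^{-\gamma}-\ug^{-\gamma})\theta\le0 .
$$
Hence $\tilde u\le\ug+\delta$ for all $\delta>0$, that is, $w\le\vg$. The consequences follow from Lemma \ref{renorm}, because a solution becomes a subsolution when the datum is increased or $\kappa$ is decreased.
\end{proof}

\begin{lemma}\label{logl}
Let $\delta>0$ and $z=\log(\gamma+1)-(\gamma+1)\log(\ug+\delta)$. Then
\begin{equation}\label{eqz}
a(z,\vp)+\io f\e^z\vp\le0
\end{equation}
for every bounded admissible $\vp$. If $\vp$ has compact support, the same holds for $\delta=0$, that is, for $z=-\log\vg$.
\end{lemma}

\begin{proof}
Use $(\gamma+1)\vp/(\ug+\delta)$ in \eqref{equ}. The left-hand side equals
$$
-a(z,\vp)-\frac1{\gamma+1}\io\vp\, M\D z\cdot\D z\le-a(z,\vp),
$$
and the right-hand side is at least $\io f\e^z\vp$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{s4}

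\begin{proof}[Proof of Theorem \ref{main1}]
Since $s^\gamma\ge\gamma(s-1)$ for $s\geq1$, we have
\begin{equation}\label{bern}
\io\mg(\ug-1)^+\le\frac{\|f\|_{\luno}}\gamma .
\end{equation}

\emph{Step 1: the limit.} Let $W$ be a supersolution with $\chi_E\le W\le1$. For $\delta>0$ the function $\theta=(\ug-W-\delta)^+$ is admissible, and $\theta\le(\ug-1)^+$ on $E$. By Lemma \ref{test} and \eqref{bern},
$$
\alpha\io|\D\theta|^2\le a(\ug-W,\theta)\le\io\mg\theta\le\frac{\|f\|_{\luno}}\gamma .
$$
Letting $\delta\to0$, we find that $(\ug-W)^+\in\w$ and
\begin{equation}\label{oneside}
\io|\D(\ug-W)^+|^2\le\frac{\|f\|_{\luno}}{\alpha\gamma}.
\end{equation}
Take $W=1$ and use \eqref{cacc}. It follows that $\ug$ is bounded in $L^2(\Omega)$, and that $\D\ug$ is bounded in $L^2(A)$ for each set $A$ of finite capacity. So any sequence $\gamma\to\infty$ has a subsequence along which $\ug$ converges, weakly in $\wloc$ and a.e., to a supersolution $u\ge0$.

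For $0\le\eta\in C^1_c(\Omega)$ the integrals $\io\mg\eta=a(\ug,\eta)$ are bounded, while $\mg\to+\infty$ on $E\cap\{u<1\}$. Fatou's lemma gives $u\ge\chi_E$. If $W\ge\chi_E$ is any supersolution, then \eqref{oneside}, applied to $\min(W,1)$, gives $u\le W$. Thus the smallest such supersolution $U$ exists and equals $u$, and the whole family converges. The estimate in i) is \eqref{oneside} with $W=U$. The nonnegative measures $\mg=L\ug$ converge to $LU$ as distributions, and hence against $C_c(\Omega)$.

\emph{Step 2: strong convergence.} It remains to treat $\theta_\gamma=(U-\ug)^+$, which tends to zero weakly in $\wloc$ and strongly in $L^2_{\rm loc}(\Omega)$. For $0\le\eta\in C^1_c(\Omega)$ we have $a(\ug,\eta\theta_\gamma)\ge0$, so that
$$
\alpha\io\eta|\D\theta_\gamma|^2\le\io\eta\,M\D U\cdot\D\theta_\gamma+\io\theta_\gamma\,M\D\ug\cdot\D\eta\longrightarrow0 .
$$
This completes the proof of i).

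\emph{Step 3: the total mass.} If $\mg\in\luno$, take $\vp=(\ug-\delta)^+$ in \eqref{equ} and let $\delta\to0$. By \eqref{bern} we get $\ug\in\w$ and
\begin{equation}\label{mass1}
a(\ug,\ug)\le\io\mg+\frac{\|f\|_{\luno}}\gamma .
\end{equation}
So if $\io\mg$ is bounded along some sequence $\gamma\to\infty$, then $U\in\K(E)$. This proves iii).

Now let $\vp\in\K(E)$. For $0<\delta<1$, \eqref{equ} gives
$$
(1-\delta)\io\mg\le a\big(\ug,(\vp-\delta)^+\big).
$$
For $\delta=1/2$ the right-hand side is bounded, by Step 1 with $A=\{\vp>1/2\}$. By \eqref{mass1}, $\ug\to U$ weakly in $\w$ and $U\in\K(E)$. Letting $\delta\to0$ we obtain
\begin{equation}\label{mass2}
a(\ug,\ug)-\frac{\|f\|_{\luno}}\gamma\le\io\mg\le a(\ug,\vp)\qquad\forall\vp\in\K(E).
\end{equation}
With $\vp=U$ this gives
$$
a(\ug-U,\ug-U)\le\frac{\|f\|_{\luno}}{\gamma}-a(U,\ug-U)\longrightarrow0,
$$
so the convergence is strong. Passing to the limit in \eqref{mass2} yields \eqref{vi} and $\io\mg\to a(U,U)$. By lower semicontinuity, $\mu(\Omega)\le a(U,U)$. For the opposite inequality, approximate $U$ in $\w$ by functions $\vp_j\in C^1_c(\Omega)$ with $0\le\vp_j\le1$, and note that $a(U,\vp_j)\le\mu(\Omega)$.
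\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{comp}, $\vg$ decreases to some $v\ge0$. By Lemma \ref{renorm}, $\io Q(\vg)\le2\|f\|_{\luno}$. Hence $v\in X$, and $T_k(\vg)\to T_k(v)$ weakly in $\w$ for every $k$.

Fix $l\ge k$ and let
$$
\theta_\gamma=T_k\big(\vg-T_l(v)\big)=T_k\big(T_{k+l}(\vg)-T_l(v)\big)\ge0 .
$$
Its gradient vanishes on $\{\vg>k+l\}$, so it is a test function for the equation of $\vg$. Dropping the quadratic term we get
$$
\alpha\io|\D\theta_\gamma|^2\le\io f\theta_\gamma-a(T_l(v),\theta_\gamma).
$$
Now $\theta_\gamma\to T_k((v-l)^+)$ weakly in $\w$ and a.e., and $a(T_l(v),T_k((v-l)^+))=0$. Since $\theta_\gamma=\vg-v$ on $\{\vg<k\}$, it follows that
$$
\limsup_{\gamma\to\infty}\ \alpha\int_{\{\vg<k\}}|\D(\vg-v)|^2\le k\int_{\{v>l\}}f .
$$
The right-hand side tends to $0$ as $l\to\infty$. On $\{\vg\ge k\}$, the gradient of $T_k(v)-T_k(\vg)$ equals $\D T_k(v)\chi_{\{v<k\le\vg\}}$, which tends to $0$ in $L^2(\Omega)$. So the truncations converge strongly.

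We can now pass to the limit in \eqref{ren}, since $S(s)$, $S'(s)$ and $S(s)/s$ are continuous with compact support. Thus $v$ satisfies \eqref{ren} with $\kappa=1$, and Lemma \ref{renorm} gives \eqref{limv}. In particular $v$ is a subsolution of \eqref{pbv}. Every subsolution of \eqref{pbv} lies below each $\vg$ by Proposition \ref{comp}, hence below $v$. Along a sequence $\ug\to U$ a.e., and so $\vg\to0$ on $\{U<1\}$.

Finally, assume \eqref{dual}. By Remark \ref{energy}, $\vg\to v$ weakly in $\w$. Moreover $a(\vg,\psi)\le\io f\psi$ for all $0\le\psi\in\w$, and the choice $\psi=\vg-v$ gives strong convergence.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{s5}

In view of Theorem \ref{main2}, it suffices to prove the two propositions below. We use repeatedly that $X\cap\linf\subset\w$. We also use that a distributional equation or inequality for a function of $\w$, with integrable right-hand side, extends by density to test functions in $\w\cap\linf$.

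\begin{prop}
If $p\in\PP(f)$, then $v>0$ a.e.\ in $\{p>0\}$.
\end{prop}

\begin{proof}
\emph{Step 1: a strict inequality.} Let $h$ be as in \eqref{crit} and $\tau$ as in Section \ref{s3}. Put
$$
q=1+\tau,\qquad\tilde p=\frac{pq}{p+q},\qquad g=\frac{p^2}{(p+q)^2},\qquad g_1=\frac{q^2}{(p+q)^2}.
$$
Then $\tilde p\in X\cap\linf$, both $\tilde p$ and $g$ are positive exactly where $p$ is, and $\D\tilde p=g_1\D p+g\D\tau$. Let $\xi=q\D p-p\D\tau$. For $0\le\vp\in\w\cap\linf$ a direct computation gives
$$
a(\vp,\tilde p)=a(g_1\vp,p)+a(g\vp,\tau)+2\io\vp\,\frac{M\xi\cdot\xi}{(p+q)^3}.
$$
Since $0\le g_1\le1$, we deduce that
\begin{equation}\label{strict}
-a(\vp,\tilde p)\le\io(fh-g)\vp .
\end{equation}

\emph{Step 2: a uniform estimate.} Let $z$ be as in Lemma \ref{logl}, with $\delta>0$, and let $T$ be a constant such that $z\le T$. The set $A=\{\tilde p>\e^{-T}\}$ has finite capacity, so $\D z\in L^2(A)$. The function
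$$
y=z+\log\max(\tilde p,\e^{-T})\in\wloc
$$
is bounded above, and it is nonpositive outside $A$. On $A$ we have $\tilde p\,\e^z=\e^y$ and $\D z=\D y-\D\tilde p/\tilde p$.

Let $j(s)=\int_0^sT_1(t^+)\,dt$, so that $0\le j',j''\le1$. Both $j(y)$ and $\tilde p\,j'(y)$ are bounded, admissible, and zero outside $A$. Taking $\vp=\tilde p\,j'(y)$ in \eqref{eqz} we obtain
\begin{align*}
\io f\e^yj'(y)\le{}&-a(j(y),\tilde p)+\int_Aj'(y)Q(\tilde p)\\
&+\int_Aj''(y)\big(M\D\tilde p\cdot\D y-\tilde p\,M\D y\cdot\D y\big).
\end{align*}
By Young's inequality the last bracket is at most $\frac{\beta^2}{4\alpha}|\D\tilde p|^2/\tilde p$. Using \eqref{strict} with $\vp=j(y)$ we arrive at
\begin{equation}\label{ent}
\io f\e^yj'(y)+\io g\,j(y)\le\io fh\,j(y)+C\io|\D\sqrt{\tilde p}|^2,
\end{equation}
where $C=C(\alpha,\beta)$ and all the integrals are finite. Since $j(y)\le yj'(y)$ and $hy\le\e^y+h\log^+h$, we have
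$$
h\,j(y)\le\e^yj'(y)+h\log^+h .
$$
So the first term of \eqref{ent} cancels. On $\{p>0\}$ we have $j(y)=j(z+\log\tilde p)$, and therefore
$$
\int_{\{p>0\}}g\,j(z+\log\tilde p)\le\io fh\log^+h+C\io|\D\sqrt{\tilde p}|^2 .
$$
The right-hand side depends neither on $\delta$ nor on $\gamma$. Let $\delta\to0$ and then $\gamma\to\infty$. By monotone convergence, $g\,j(\log(\tilde p/v))$ is integrable on $\{p>0\}$. Hence $v>0$ a.e.\ on this set.
\end{proof}

\begin{prop}
There is $p\in\PP(f)$ such that $p>0$ a.e.\ in $\{v>0\}$.
\end{prop}

\begin{proof}
We obtain $p$ by solving the adjoint of the linearized equation. Let $g=\min(v,1)$ and $\ep=1/(\gamma+1)$.

\emph{Step 1: approximation.} The potential $V_\gamma=f/\vg$ is locally integrable. The Lax--Milgram theorem gives $p_\gamma\in\w\cap L^2(V_\gamma\,dx)$ such that, with $\nu_\gamma=V_\gamma p_\gamma$,
\begin{equation}\label{adj}
a(\vp,p_\gamma)+\io\nu_\gamma\vp=\io g\vp
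\end{equation}
for all $\vp$ in the same space. The test functions $p_\gamma^-$, $(p_\gamma-\tau)^+$ and $p_\gamma$ show that $0\le p_\gamma\le\tau$ and that $p_\gamma$ is bounded in $\w$. The test function $T_\delta(p_\gamma)/\delta$ gives, as $\delta\to0$,
\begin{equation}\label{massnu}
\io\nu_\gamma\le\io g .
\end{equation}
Hence \eqref{adj} holds for all $\vp\in\w\cap\linf$ and, by truncation, for all nonnegative $\vp\in\w$. Note also that
\begin{equation}\label{nuv}
\nu_\gamma\vg=fp_\gamma\le f\tau .
\end{equation}

\emph{Step 2: an entropy estimate.} For $\delta>0$ let $\Theta(s)=\int_0^sT_1((t/\delta-1)^+)\,dt$. Then $\Theta(\ug)\in\w$, and $\Theta'(\ug)p_\gamma$ is admissible. Since $\Theta$ is convex and $\Theta'\le1$,
$$
a(\Theta(\ug),p_\gamma)\le a\big(\ug,\Theta'(\ug)p_\gamma\big)\le\io\mg p_\gamma=\ep\io\nu_\gamma\ug .
$$
Take $\vp=\Theta(\ug)$ in \eqref{adj} and let $\delta\to0$. As $\ug$ is a constant multiple of $\vg^\ep$, we get
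\begin{equation}\label{key}
\io g\,\vg^\ep\le(1+\ep)\io\nu_\gamma\vg^\ep\le(1+\ep)\Big(\io\nu_\gamma+\ep\io f\tau\Big).
\end{equation}
The second inequality comes from $s^\ep\le1+\ep s$ and \eqref{nuv}.

Let $\ell_\gamma=(1-\vg^\ep)/\ep$, so that $-\vg\le\ell_\gamma\le\log(1/\vg)$. By \eqref{massnu} and the first inequality in \eqref{key},
$$
\io\nu_\gamma\ell_\gamma\le\frac1\ep\io g\Big(1-\frac{\vg^\ep}{1+\ep}\Big)=\frac1{1+\ep}\io g(1+\ell_\gamma)\le|\Omega| .
$$
In the last step we used that $\vg\ge v$, and that $g\,(1+\log^+(1/v))\le1$ on $\{v>0\}$. Together with \eqref{nuv} this gives
\begin{equation}\label{entropy}
\io\nu_\gamma\ell_\gamma^+\le C_0:=|\Omega|+\io f\tau .
\end{equation}

\emph{Step 3: passage to the limit.} Along an increasing sequence $\gamma\to\infty$, $p_\gamma\to p$ weakly in $\w$ and a.e., with $0\le p\le\tau$. Define $h=p/v$ on $\{v>0\}$, $h=0$ elsewhere, and $\nu=fh$. On $\{v>0\}$ we have $\nu_\gamma\to\nu$ and $\ell_\gamma\to\log(1/v)$. By Fatou's lemma, $\nu\in\luno$ and
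\begin{equation}\label{entv}
\int_{\{v>0\}}\nu\log^+\frac1v\le C_0 .
\end{equation}
Fix $0<\delta<1$. Since $\vg$ decreases to $v$, \eqref{nuv} and dominated convergence give $\nu_\gamma\chi_{\{\vg\ge\delta\}}\to\nu\chi_{\{v\ge\delta\}}$ in $\luno$. On the other hand, by \eqref{entropy},
$$
\int_{\{\vg<\delta\}}\nu_\gamma\le\frac{C_0\,\ep}{1-\delta^\ep}\longrightarrow\frac{C_0}{\log(1/\delta)} .
$$
As $\delta$ is arbitrary, $\nu_\gamma\to\nu$ in $\luno$. From \eqref{adj} we obtain
\begin{equation}\label{eqp}
a(\vp,p)=\io(g-\nu)\vp\qquad\forall\vp\in\w\cap\linf .
\end{equation}
Moreover $g\vg^\ep\to g$ a.e., so \eqref{massnu}, \eqref{key} and Fatou's lemma give
\begin{equation}\label{flux}
\io\nu=\io g .
\end{equation}

\emph{Step 4: properties of $p$.} By \eqref{eqp}, ${\rm div}(M^*\D p)=\nu-g\le fh$. Since $p$ is bounded, \eqref{entv} shows that $fh\log^+h\in\luno$. So \eqref{crit} holds.

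Next take $\vp=\log(p+\delta)-\log\delta$ in \eqref{eqp}, with $0<\delta<1$. By \eqref{flux} the constant $\log\delta$ does not contribute, and
$$
\alpha\io\frac{|\D p|^2}{p+\delta}\le\io(g-\nu)\log(p+\delta)\le\io\log(1+\tau)+\int_{\{\nu>0\}}\nu\log^+\frac1p .
$$
On $\{\nu>0\}$ we have $p=vh$, whence $\nu\log^+(1/p)\le\nu\log^+(1/v)+f$. The right-hand side above is therefore finite. Thus $\sqrt{p+\delta}-\sqrt\delta$ is bounded in $\w$, so $p\in X$ and $p\in\PP(f)$.

Finally take $\vp=\eta(1-p/\delta)^+$ in \eqref{eqp}, with $0\le\eta\in C^1_c(\Omega)$. This gives
$$
\io(g-\nu)\,\eta\,(1-p/\delta)^+\le\beta\int_{\{0<p<\delta\}}|\D\eta||\D p| .
$$
Let $\delta\to0$. Since $\nu=0$ on $\{p=0\}$, we find $\int_{\{p=0\}}g\eta\le0$. Hence $v=0$ a.e.\ in $\{p=0\}$.
\end{proof}

\section{Proof of Theorem \ref{main4}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main4}, part i)]
Replacing $f$ by $\min(f,1)$ leaves $\Lambda_f$ unchanged and, by Proposition \ref{comp}, does not increase $v$. So we assume $f\le1$. Then $\mg$ is locally bounded, and $z=-\log\vg\in\wloc$ is continuous. By Lemma \ref{logl}, $Lz+f\e^z\le0$.

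\emph{Step 1: a growth estimate.} We claim that there is $C_1=C_1(N,\alpha,\beta)$ with the following property. If $T\ge1$, $B_{2r}(x)\subset\subset\Omega$, $z(x)\ge4T$, and $z\le8T$ in $B_{2r}(x)$, then
\begin{equation}\label{growth}
r\le C_1\big(m^{1/N}+\sqrt T\,\e^{-T/2}\big),
\end{equation}
where $m=|B_r(x)\cap\{2T<z\le8T\}\cap\{f<\e^{-T}\}|$.

Indeed, \eqref{dg} applied to $z-2T$ gives $|B_r(x)\cap\{z>2T\}|\ge cr^N$. Let $\eta\in C^1_c(B_{2r}(x))$ satisfy $\eta=1$ in $B_r(x)$ and $|\D\eta|\le2/r$. The test function $z^+\eta^2$ in \eqref{eqz} and Young's inequality yield
$$
\io f\e^zz^+\eta^2\le C\io(z^+)^2|\D\eta|^2\le CT^2r^{N-2}.
$$
Where $z>2T$ and $f\ge\e^{-T}$ we have $f\e^zz^+\ge T\e^T$. Therefore
$$
cr^N\le m+CT\e^{-T}r^{N-2},
$$
which implies \eqref{growth}.

\emph{Step 2: Domar's iteration.} Let $B=B_{2R}(x_0)\subset\subset\Omega$ be a ball on which $\Phi(\Lambda_f)$ is integrable. For $j\ge1$ put
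\begin{gather*}
m_j=\big|B\cap\{2^{j+1}<z\le2^{j+3}\}\cap\{f<\e^{-2^j}\}\big|,\\
r_j=2C_1\big(m_j^{1/N}+2^{j/2}\e^{-2^{j-1}}\big).
\end{gather*}
Each point lies in at most two of these sets, and $\Lambda_f\ge j/2$ on the $j$-th one. Hence $\sum_j\Phi(j)m_j\le C\int_B\Phi(\Lambda_f)$, and H\"older's inequality gives
$$
\sum_{j\ge J}m_j^{1/N}\le C\Big(\int_B\Phi(\Lambda_f)\Big)^{\frac1N}\Big(\sum_{j\ge J}\Phi(j)^{-\frac1{N-1}}\Big)^{\frac{N-1}N}.
$$
By \eqref{dini} we can fix $J$, independently of $\gamma$, so that $2\sum_{j\ge J}r_j<R$.

Suppose that $z(x_J)\ge2^{J+2}$ at some point $x_J\in B_R(x_0)$. As long as $B_{2r_j}(x)\subset B$, the radius $r_j$ violates \eqref{growth} with $T=2^j$. So Step 1 produces, by induction, points $x_{j+1}\in B_{2r_j}(x_j)$ with $z(x_{j+1})>2^{j+3}$; all these balls lie in $B$ by the choice of $J$. This is impossible, since $z$ is bounded on $B$. Therefore $z\le2^{J+2}$ in $B_R(x_0)$ for every $\gamma$.

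\emph{Step 3: conclusion.} Covering $\partial D$ by finitely many such balls, we find $k$, independent of $\gamma$, such that $z\le k$ near $\partial D$. The test function $(z-k)^+\chi_D$ in \eqref{eqz} shows that $z\le k$ in $D$. Hence $v\ge\e^{-k}$ in $D$. If such sets $D$ cover almost all of $\Omega$, then countably many of them do. So $v>0$ a.e., and Theorem \ref{main2} applies.
\end{proof}

For part ii) we need a barrier and an approximation lemma.

\begin{lemma}\label{barrier}
Let $M=I$. If $z$ is of class $C^2$ in a neighborhood of $\overline\Omega$ and $\Delta z\ge f\e^z$ in $\Omega$, then $v\le\e^{1-z}$.
\end{lemma}

\begin{proof}
Let $\ep=1/(\gamma+1)$, $W=1+\ep(1-z)$ and $\bar u=\ep^{-\ep}W$. As $\gamma\to\infty$, $W\to1$ and $W^{-\gamma}\to\e^{z-1}$ uniformly in $\Omega$. So for large $\gamma$ we have $\bar u\ge1/2$ and
$$
-\Delta\bar u=\ep^{1-\ep}\Delta z\ge\ep^{1-\ep}fW^{-\gamma}=f\bar u^{-\gamma}.
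$$
The function $\theta=(\ug-\bar u)^+$ is admissible, and
$$
\io|\D\theta|^2\le\io f(\ug^{-\gamma}-\bar u^{-\gamma})\theta\le0 .
$$
Thus $\ug\le\bar u$, and $\vg\le W^{1/\ep}\le\e^{1-z}$.
\end{proof}

Let $\Psi(r)=\min(r,1)\,\Phi(\log^+r)$ for $r\ge0$. Since $\Phi$ is doubling, it grows at most polynomially. It follows that $\Psi$ is nondecreasing and
\begin{equation}\label{psi}
\Psi(r)\le Cr,\qquad\Psi(r+s)\le C\big(\Psi(r)+\Psi(s)\big).
\end{equation}
Let $G$ be the fundamental solution of $-\Delta$ in $\R^N$.

\begin{lemma}\label{tube}
Assume that \eqref{dini} fails, and let $R>0$. There are subharmonic functions $H\in C^2(B_R)$ for which $\int_{B_R}\Psi(|H-G|)$ is arbitrarily small.
\end{lemma}

\begin{proof}
We compensate the negative Laplacian of $G$ by a subharmonic function supported in a thin tube.

Mollify $\Phi(s)^{-1/(N-1)}$ in the variable $\log s$. By the doubling property, we obtain a smooth function $\sigma\le1$ on $[1,+\infty)$ with
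$$
c\,\Phi^{-\frac1{N-1}}\le\sigma\le C\,\Phi^{-\frac1{N-1}},\qquad s|\sigma'(s)|+s^2|\sigma''(s)|\le C\sigma(s).
$$
In particular $\int_1^{+\infty}\sigma=+\infty$, and $1/\sigma$ grows at most polynomially.

Let $K=N+4$, $0<\lambda<R$ and $s_0\ge1$. For $t\ge-R$ define $s(t)\geq s_0$ and $\rho(t)$ by
$$
\lambda\int_{s_0}^{s(t)}\sigma=K(t+R),\qquad\rho(t)=\lambda\sigma(s(t)).
$$
The divergence of $\int_1^{+\infty}\sigma$ guarantees that $s(t)$ exists for all $t\ge-R$. We have
$$
s'=\frac K\rho,\qquad\rho'=K\frac{\sigma'}\sigma(s),\qquad\rho\rho''=K^2\Big(\frac{\sigma'}\sigma\Big)'(s),
$$
so that $|\rho'|+|\rho\rho''|\le C/s_0$. Write $x=(t,y)\in\R\times\R^{N-1}$ and set
$$
q=\frac{|y|^2}{\rho(t)^2},\qquad b=(1-q)^+,\qquad\psi=\e^{s(t)}b^3\in C^2(B_R).
$$
Where $q<1$, differentiation gives
\begin{align*}
\rho^2\e^{-s}\Delta\psi={}&(K^2-K\rho')\,b^3+24\big(q+q^2\rho'^2\big)\,b\\
&+\big(12Kq\rho'+6q\rho\rho''-18q\rho'^2-6(N-1)\big)\,b^2 .
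\end{align*}
For large $s_0$ the right-hand side is at least
$$
(K^2-1)b^3-6Nb^2+24(1-b)b=b^3+b\big((K^2-2)b^2-6Kb+24\big).
$$
The last bracket is positive, because $K^2-2\ge K^2/2$. Hence $\Delta\psi\ge\e^s\rho^{-2}b^3\geq0$ in $B_R$.

Let $r=\rho(0)/4\le\lambda$. We may assume $|\rho'|\le1$, and then $3r\le\rho\le5r$ and $b\ge8/9$ in $B_r$. Therefore
$$
\Delta\psi\ge\tfrac12(5r)^{-N}\lambda^{N-2}\inf_{s\ge s_0}\e^s\sigma(s)^{N-2}\qquad\mbox{in }B_r ,
$$
and the infimum tends to $+\infty$ with $s_0$. Let $G_r$ be the standard mollification of $G$ at scale $r$, so that $\Delta G_r\ge-C(N)r^{-N}\chi_{B_r}$. For each $\lambda$ we can thus choose $s_0$ so large that $H=G_r+\psi$ is subharmonic in $B_R$.

As $\lambda\to0$ we have $G_r\to G$ in $L^1(B_R)$. Since $\psi\le\e^s$, we also have
$$
\int_{B_R}\Psi(\psi)\le C\int_{-R}^R\rho(t)^{N-1}\Phi(s(t))\,dt\le CR\lambda^{N-1},
$$
with $C$ independent of $\lambda$ and $s_0$. The conclusion follows from \eqref{psi}.
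\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}, part ii)]
Let $\overline\Omega\subset B_R$ and $P=G*\chi_{B_R}$, so that $P$ is smooth in $B_R$ and $-\Delta P=1$ there. Fix an integer $k\ge1$. The function $\e^kP$ is a limit in $\luno$ of finite Riemann sums $\sum_ic_iG(\cdot-x_i)$, with $c_i>0$ and $x_i\in B_R$. First choose such a sum close to $\e^kP$. Then replace $G$ in it by a function $H$ given by Lemma \ref{tube} on $B_{2R}$. By \eqref{psi}, this produces a subharmonic function $H_k\in C^2(B_R)$ such that $w_k=H_k-\e^kP$ satisfies
$$
\Delta w_k\ge\e^k,\qquad\io\Psi(|w_k|)\le2^{-k}.
$$
Then $\sum_k\Psi(|w_k|)$ is integrable, and so $w_k\to0$ a.e.\ in $\Omega$. Define
$$
F=\sup_kw_k^+,\qquad f=\e^{-F}.
$$
At almost every point $F$ is finite and the supremum is attained. Hence $0<f\le1$ a.e., and
$$
\Phi(\Lambda_f)=\Phi(\log^+F)\le\Phi(0)+\sum_k\Psi(|w_k|)\in\luno .
$$
The function $z=k+w_k$ satisfies $f\e^z\le\e^k\le\Delta z$. By Lemma \ref{barrier}, $v\le\e^{1-k-w_k}$ for every $k$, and therefore $v\equiv0$. By Theorem \ref{main2} the only subsolution of \eqref{pbv} is zero, and zero is not a solution.
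\end{proof}

\section{Proof of Corollary \ref{conj} and two examples}\label{s7}

\begin{proof}[Proof of Corollary \ref{conj}]
Here $E=\omega$ has finite capacity. By Theorem \ref{main1}, $U\in\w$, $U=1$ in $\omega$, and $U$ is harmonic in the Lipschitz open set $\Omega\setminus\overline\omega$. Its trace is $1$ on $\partial\omega$ and $0$ on $\partial\Omega$. These values are attained continuously, by the exterior cone condition \cite[Theorem 8.27]{GT}. This proves i).

If a component of $\Omega\setminus\overline\omega$ is not a hole, its boundary meets $\partial\Omega$. By the strong maximum principle $U<1$ in that component, so $v=0$ there by Theorem \ref{main2}. Since $|\partial\omega|=0$, we get $v=0$ a.e.\ outside $\widehat\omega$.

Near each of its points, $\partial\omega$ has $\omega$ on one side and a single component of $\Omega\setminus\overline\omega$ on the other. Hence there are finitely many holes, $\widehat\omega$ is a Lipschitz open set, and $\widehat\omega\setminus\omega$ is compact. Every open set $D$ with $\widehat\omega\setminus\omega\subset D\subset\subset\widehat\omega$ has its boundary in $\omega$, where $\Lambda_f$ is locally bounded. By Theorem \ref{main4}, $v$ is locally bounded away from zero in $\widehat\omega$.

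Since $v\in\w$ vanishes outside a Lipschitz set $\widehat\omega$, it belongs to $W^{1,2}_0(\widehat\omega)$. The equation in $\widehat\omega$ is \eqref{limv}. Finally, $-\Delta\vg\le f$ gives $v\le\vg\le\|f\|_{\linf}\tau$.
\end{proof}

\begin{remark}\label{irreg}
Part i) needs some regularity of $\omega$. Let $B\subset\subset\Omega$ be a ball and $\delta>0$. Points have zero capacity, so we can find balls $D_j\subset B$ with dense union, and functions $\vp_j\in\K(D_j)$, such that $\sum_j\|\D\vp_j\|_{L^2(\Omega)}<\delta$. Take $\omega=\bigcup_jD_j$ and $f=\chi_\omega$. Then \eqref{vi}, with $\vp=\sum_j\vp_j$, gives $\|\D U\|_{L^2(\Omega)}<\delta$. But $\overline\omega=\overline B$, and the harmonic function in $\Omega\setminus\overline B$ with boundary values $1$ and $0$ has a positive energy independent of $\delta$. For small $\delta$ it cannot coincide with $U$.
\end{remark}

\begin{remark}\label{nonuniq}
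The maximality in Theorem \ref{main2} is a real selection principle, because positive solutions of \eqref{pbv} need not be unique. The following example is a translation of a phenomenon known for the Gauss curvature equation; see \cite{KR,I}.

Let $\Omega$ be the unit disc of the complex variable $\zeta$, let $M=I$, and put $P=(1-|\zeta|^2)/|1-\zeta|^2$ and $f=\e^{-2P}$. The function $P$ is harmonic, and $|\D P|=2/|1-\zeta|^2$. It follows that both
$$
w_1=\frac{f\,(1-|\zeta|^2)^2}8,\qquad w_2=\frac{|1-\zeta|^4(1-f)^2}{32}
$$
satisfy $-w\Delta\log w=f$, which is the equation in \eqref{pbv}. Their square roots are Lipschitz and vanish on $\partial\Omega$, and $w_1(0)\ne w_2(0)$.
\end{remark}

\section{Open problems}\label{s8}

We do not know for which data the positive solution of \eqref{pbv} is unique. By Remark \ref{nonuniq}, it is not enough that $f$ be smooth, bounded and positive in $\Omega$.

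The counterexample in Theorem \ref{main4} is built for the Laplacian. We have not determined whether \eqref{dini} is sharp for each individual matrix $M$.

\end{document}
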